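\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{exm}[thm]{Example}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\dl}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\Up}{\Upsilon}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\SE}{\mathscr E}
\newcommand{\SD}{\mathscr D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CN}{\mathcal N}
\newcommand{\CZ}{\mathcal Z}
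\newcommand{\fn}{\mathfrak n}
\newcommand{\fP}{\mathfrak P}
\newcommand{\sH}{\mathsf H}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sv}{\mathsf v}
\newcommand{\se}{\mathsf e}
\newcommand{\sa}{\mathsf a}
\newcommand{\wdt}{\widetilde}
\newcommand{\qv}[1]{\langle #1\rangle}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Deviations in fully coupled degenerate environments]{Large and moderate deviations for evolution equations fully coupled to fast degenerate environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove large and moderate deviation principles for semilinear stochastic evolution equations coupled in both directions to a fast Markov environment on a Polish space. The environment need not be locally compact, contractive or strong Feller, and its laws for different slow states may be mutually singular. The slow noise may vanish. The large deviation principle requires the existence of the frozen principal eigenvalue and a coercivity condition in the finitely many slow directions that the environment observes. An example shows that the coercivity cannot be omitted. The moderate deviation principle holds at every intermediate scale under Wasserstein mixing and differentiability of the averaged drift. We verify the assumptions for the two-dimensional Navier--Stokes equations with noise on as few as four Fourier modes and arbitrary positive viscosity, where the viscosity, the body force and the noise amplitudes all depend on the slow state. This gives both deviation principles for a climate model of Hasselmann type with Navier--Stokes weather.
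\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We study the semilinear equation
\begin{equation}\label{slow}
dX^\e=[AX^\e+F(X^\e,\zeta^\e)]\,dt+\sqrt\e\,G(X^\e,\zeta^\e)\,dW,\qquad X^\e(0)=x_0,\quad t\in[0,1],
\end{equation}
in a separable Hilbert space $H$. The environment $\zeta^\e$ evolves on the time scale $\e$, and its dynamics depends on a linear observation $\Up X^\e(t)$ of the slow state. Qian and Yin \cite{QY} recently proved a moderate deviation principle (MDP) for \eqref{slow} in two cases. Either the environment is general but independent of the slow state, or it depends on the slow state but takes finitely many values.

The problem behind both cases goes back to Hasselmann \cite{Has}; see also \cite{Arn,Kif,BGTV}. There $X^\e$ is the climate, $\zeta^\e$ is the weather, the weather is an unstable fluid, and each acts on the other. One asks for the probability of a climate anomaly of a given size. This calls for an environment that is infinite dimensional \emph{and} state dependent, and for a large deviation principle (LDP) as well as an MDP. The following model is our main example.

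\begin{exm}[Navier--Stokes weather]\label{ex:main}
Let $w^\e$ be the vorticity of a fluid on the two-dimensional torus, $\mathcal Kw^\e$ its velocity, and $\se_k$ the real Fourier modes. With $y=\Up X^\e\in\rr^{d_\Up}$, let
\begin{equation}\label{NSintro}
\begin{aligned}
\dot X^\e&=AX^\e+F_0(X^\e)+\mathsf Bw^\e,\\
dw^\e&=\frac1\e\big[\nu(y)\Delta w^\e-(\mathcal Kw^\e\cdot\nabla)w^\e+\mathsf g(y)\big]dt+\frac1{\sqrt\e}\sum_{k\in\CZ}b_k(y)\se_k\,dB_k .
\end{aligned}
\end{equation}
Here $\mathsf B$ is a bounded operator, $F_0$ is Lipschitz and $C^1$, and $\CZ=\{\pm(1,0),\pm(1,1)\}$. Four Brownian motions are the only source of randomness. We assume that $\Ran\Up^*\subset\mathcal D(A)$ and that $\Up\mathsf B$ is onto, so the weather acts on each climate index that it feels.
\end{exm}

There are three main results.
\begin{itemize}
\item[(i)] Theorem~\ref{thm:ldp} gives the LDP for $X^\e$ in $C([0,1];H)$. Its rate function is
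\[
I(\psi)=\int_0^1\sup_{p\in H}\big\{\qv{p,\dot\psi-A\psi}-\sH(\psi,p)\big\}dt,
\]
where $\sH(x,p)$ is the principal eigenvalue of the environment frozen at $\Up x$, with potential $\qv{p,F(x,\cdot)}+\frac12|G(x,\cdot)^*p|^2$. The lower bound assumes that $\Up$ has finite rank and that $\Up X^\e$ can be steered in every direction. Example~\ref{ex:counter} shows that it can fail without steerability.
\item[(ii)] Theorem~\ref{thm:mdp} gives the MDP at every scale between $\sqrt\e$ and $1$. Here the environment may depend on the whole slow state.
\item[(iii)] Theorem~\ref{thm:ns} verifies the assumptions for the Navier--Stokes environment. In particular, both principles hold for \eqref{NSintro}, however small the viscosity and however large the force.
\end{itemize}

In finite dimensions, large deviations in averaging originate with Freidlin \cite{Fre}. Fully coupled systems have been treated for elliptic fast diffusions \cite{Ver,Puh}, for finite-state switching \cite{BDG}, and for hyperbolic systems and Markov processes with positive densities \cite{Kif}. General methods based on Hamilton--Jacobi equations are developed in \cite{FK,KrS}. For moderate deviations see \cite{Gui,GL}. In infinite dimensions, the works \cite{WRD,HSS,GSS} assume that the fast equation contracts trajectories. The LDP of \cite{HSS} concerns a regime in which the environment is too fast to deviate, and \cite{GSS} lists the balanced scaling of \eqref{slow} as open for large deviations.

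For the Navier--Stokes equations with \emph{prescribed} parameters, mixing is proved in \cite{HM06,HM08,LL22}, linear response is studied in \cite{HMa}, and the Donsker--Varadhan LDP is proved in \cite{NPX,LL23}. We know of no earlier LDP or MDP for a system fully coupled to a hypoelliptic stochastic partial differential equation.

Feedback causes the following difficulty. Changing $y$ in \eqref{NSintro} is not an absolutely continuous change of law. It also need not have a small effect on trajectories over a fast time of order $1/\e$. We therefore never compare the system with an uncoupled one over a macroscopic time. Instead, we compute exponential moments, from above and from below, for an \emph{arbitrary adapted} slow input and an \emph{arbitrary adapted} momentum (Propositions~\ref{prop:ldp} and~\ref{prop:mdp}). Lower estimates come from test functions obtained by subtracting a Lyapunov function and taking the positive part. The LDP lower bound then follows by choosing the momentum in feedback form. The target path is run on a clock that pauses whenever the observed variables drift away from it.

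Perturbed test functions go back to \cite{PSV}. Our quadratic penalization is a probabilistic form of the doubling of variables in the comparison principles of \cite{FK}, and coercivity assumptions related to ours appear in \cite{FK,Kif}. Unlike \cite{QY}, we allow $F$ to be unbounded in the environment, but we take $G$ bounded, $x_0$ regular and a stronger Lyapunov condition. Couplings that are quadratic in $w$, or of transport type, are not covered.

Section~\ref{sec:set} contains the assumptions and common tools. Sections~\ref{sec:ldp} and~\ref{sec:mdp} treat large and moderate deviations. Section~\ref{sec:ns} is devoted to the Navier--Stokes environment, and two of its lemmas are proved in Appendix~\ref{app}.

\section{Functional setting and analytical tools}\label{sec:set}

\subsection{Notation and assumptions}
Let $H$ and $\sY$ be separable Hilbert spaces, possibly of finite dimension. Let $\Up\in\CL(H,\sY)$, let $W$ be a cylindrical Wiener process on $H$, and let $\|\cdot\|_{\CL_2}$ be the Hilbert--Schmidt norm. The letters $K$ and $c$ denote positive constants that do not depend on $\e$. Limits are taken along an arbitrary sequence $\e\to0$.

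The environment takes values in a Polish space $(\SE,d)$. It is defined by a time-homogeneous stochastic equation with a parameter in $\sY$, driven by a Wiener process, a Poisson random measure, or both. For every continuous adapted $\sY$-valued \emph{input} $(y_t)$ and every initial value, the equation has a pathwise unique c\`adl\`ag solution $\zeta$. Solutions whose inputs agree before a stopping time agree up to that time. A constant input $y$ gives the \emph{frozen} Markov process, with expectation $\EE^y_z$ and semigroup $P_t^y$.

Given a continuous function $V:\SE\to[1,\infty)$, set $\fn:=(1+\log V)^{1/2}$ and
\[
d_V(z,z'):=(d(z,z')\wedge1)(V(z)+V(z')),\qquad[\phi]:=\sup_{z\ne z'}\frac{|\phi(z)-\phi(z')|}{d_V(z,z')} .
\]

\begin{ass}\label{ass:env}
We have $[\sqrt V]<\infty$, and the following hold on every stochastic basis and for every input.
\begin{itemize}
\item[(E1)] $\EE[V(\zeta_t)^8\mid\CF_0]\le KV(\zeta_0)^{8e^{-ct}}$ for $t\ge0$.
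\item[(E2)] Let $y$ be $\CF_0$-measurable with $|y_t-y|\le\dl$ on $[0,T]$. Let $\wdt\zeta$ be the solution with constant input $y$ and $\wdt\zeta_0=\zeta_0$. Then $\EE[d_V(\zeta_t,\wdt\zeta_t)\mid\CF_0]\le K_T\,\dl\,V(\zeta_0)^2$ for $t\le T$.
\end{itemize}
\end{ass}
By homogeneity both estimates can be restarted at any time. By Jensen's inequality, (E1) also holds for powers smaller than $8$.

\begin{ass}\label{ass:slow}
The operator $A$ is self-adjoint, and $Ae_j=-\alpha_je_j$ for an orthonormal basis $\{e_j\}$ with $0<\alpha_1\le\alpha_2\le\cdots\uparrow\infty$. We have $x_0\in\mathcal D((-A)^\theta)$ for some $\theta\in(1/2,1)$. For some $\vartheta\in[0,1)$, all $t\in(0,1]$, and with $\varrho:=|x-x'|+(1+|x|)d(z,z')$,
\begin{gather*}
|F(0,z)|\le K\fn(z),\qquad|F(x,z)-F(x',z')|\le K\varrho,\qquad\|G(x,z)\|_{\CL(H)}\le K,\\
\|e^{tA}G(x,z)\|_{\CL_2}\le Kt^{-\vartheta/2},\qquad\|e^{tA}[G(x,z)-G(x',z')]\|_{\CL_2}\le Kt^{-\vartheta/2}\varrho .
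\end{gather*}
\end{ass}
As in \cite[Proposition 5.1]{QY}, these bounds allow multiplicative space-time white noise in one spatial dimension. Let $\Pi_n$ be the projection onto $H_n:=\operatorname{span}\{e_1,\dots,e_n\}$, and let $\CH_\gamma:=\mathcal D((-A)^\gamma)$ with norm $\|x\|_\gamma=|(-A)^\gamma x|$. Fix $\gamma\in(\vartheta/2,1/2)$. Since $(-A)^{-\gamma}$ is a multiple of $\int_0^\infty t^{\gamma-1}e^{tA}dt$,
\begin{equation}\label{Glip}
|[G(x,z)-G(x',z')]^*p|\le K\varrho\,\|p\|_\gamma .
\end{equation}

Fix $z_0\in\SE$. For a continuous adapted $H$-valued process $x$, the \emph{environment driven by $x$} is $\zeta^\e(t):=\zeta_{t/\e}$, where $\zeta_0=z_0$ and the input is $y_s=\Up x(\e s\wedge1)$. A solution of \eqref{slow} is a mild solution $X^\e$ for which $\zeta^\e$ is driven by $X^\e$. The abstract theorems apply to any such solution.

The process $W$ and the rescaled environmental noise are independent noises for a common filtration. Hence a bounded Girsanov shift of $W$ leaves the environmental noise a Wiener process or Poisson measure for that filtration. In particular, (E1) and (E2) remain valid after such a shift.

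\subsection{Preliminaries}

\begin{lem}\label{lem:exp}
There is $c_0>0$ such that, for every input,
\begin{equation}\label{expmom}
\EE\Big[\exp\Big(c_0\int_0^T\fn(\zeta_t)^2dt\Big)\Bigm|\CF_0\Big]\le e^{K(1+T)}V(\zeta_0).
\end{equation}
Let $\zeta_0=z$ and $0<\ka\le c_0/4$. If random variables $a,a'$ satisfy $|a|\le m\int_0^T\fn(\zeta_t)dt$ and $|a-a'|\le\ka\int_0^T\fn(\zeta_t)^2dt$, then
\begin{equation}\label{compare}
|\log\EE e^{a}-\log\EE e^{a'}|\le K_m\,\ka\,(T+\fn(z)^2).
\end{equation}
\end{lem}
\begin{proof}
Take $c_0=1-e^{-c}$ with $c$ from (E1). The Cauchy--Schwarz and Jensen inequalities give, conditionally on $\CF_0$,
\[
\EE\big[e^{c_0\int_0^1\log V(\zeta_t)dt}V(\zeta_1)\big]\le\Big(\int_0^1\EE V(\zeta_t)^{2c_0}dt\Big)^{1/2}\big(\EE V(\zeta_1)^2\big)^{1/2}\le KV(\zeta_0).
\]
Iteration yields \eqref{expmom}. Consequently, the convex function $s\mapsto\log\EE e^{a+s(a'-a)}$ is bounded in absolute value by $K_m(T+\fn(z)^2)$ on $|s|\le c_0/(2\ka)$. This bounds its slope on $[0,1]$ and proves \eqref{compare}.
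\end{proof}

Let $M(t):=\int_0^te^{(t-s)A}G(X^\e,\zeta^\e)dW$, and let $\|\cdot\|_{\beta,t}$ be the norm of $C^\beta([0,t];\CH_\beta)$.

\begin{lem}\label{lem:loc}
There is $\beta\in(0,\frac14\wedge(2\theta-1))$ such that $\PP(\|M\|_{\beta,1}>a)\le Ke^{-ca^2}$. This remains true with any adapted arguments in $G$. Set
\[
\tau_\ell:=\inf\Big\{t:\e\|M\|_{\beta,t}^2+\int_0^t\fn(\zeta^\e)^2ds>\ell\Big\}\wedge1 .
\]
Then $\limsup_{\e\to0}\e\log\PP(\tau_\ell<1)\le K-c\ell$. The paths $X^\e(\cdot\wedge\tau_\ell)$ lie in a compact set $\CC_\ell\subset C([0,1];H)$ that does not depend on $\e$.
\end{lem}
\begin{proof}
If $4\beta<1-\vartheta$, the factorization formula and the Burkholder--Davis--Gundy inequality bound the $L^p(\Omega)$ norm of $\|M\|_{\beta,1}$ by $K\sqrt p$; see \cite{DPZ} or \cite[Appendix C.2]{QY}. This gives the Gaussian tail. Together with \eqref{expmom}, it gives the estimate for $\tau_\ell$. Before $\tau_\ell$, Gronwall's inequality bounds $X^\e$, so $F(X^\e,\zeta^\e)$ is bounded in $L^2([0,\tau_\ell];H)$. Thus $\|X^\e\|_{\beta,\tau_\ell}\le K_\ell$, and the Arzel\`a--Ascoli theorem applies.
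\end{proof}

For $a\in\CH_{1/2}$, let $\SD_A(a)$ be the set of $\psi\in W^{1,2}([0,1];H)\cap L^2([0,1];\mathcal D(A))$ with $\psi(0)=a$. Let $\mathscr P$ be the set of $p\in\bigcup_nC^1([0,1];H_n)$ with $p(1)=0$.

\begin{lem}\label{lem:dual}
Let $\mathsf h(t,p)$ be measurable in $t$ and continuous in $p\in H$, with $\mathsf h(t,0)=0$ and $|\mathsf h(t,p)|\le K(1+|p|^2)$. For $\psi\in C([0,1];H)$, the quantity
\[
\sup_{p\in\mathscr P}\Big\{-\qv{p(0),a}-\int_0^1\big[\qv{\dot p+Ap,\psi}+\mathsf h(t,p)\big]dt\Big\}
\]
equals $\int_0^1\sup_{p\in H}\{\qv{p,\dot\psi-A\psi}-\mathsf h(t,p)\}dt$ if $\psi\in\SD_A(a)$, and $+\infty$ otherwise.
\end{lem}
\begin{proof}
If the supremum is finite, the part that is linear in $p$ is bounded in the $L^2$ norm. It therefore equals $\int_0^1\qv{p,v}dt$ for some $v\in L^2([0,1];H)$. Testing each coordinate gives $\psi(t)=e^{tA}a+\int_0^te^{(t-s)A}v\,ds$. By maximal regularity, $\psi\in\SD_A(a)$ and $v=\dot\psi-A\psi$. For such $\psi$ the functional is continuous on $L^2([0,1];H)$, so we may take the supremum over that space. A measurable choice from a countable dense subset of $H$ moves the supremum inside the integral.
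\end{proof}

\section{Large deviations}\label{sec:ldp}

\subsection{Assumption and main result}

\begin{ass}\label{ass:P}
For every $y\in\sY$ and every bounded Lipschitz $f:\SE\to\rr$, the limit
\[
\La_y(f)=\lim_{T\to\infty}\frac1T\log\EE^y_z\exp\int_0^Tf(\zeta_t)\,dt
\]
exists uniformly on each set $\{V(z)\le R\}$ and does not depend on $z$.
\end{ass}
We assume no uniformity in $y$, no eigenfunction and no differentiability of $\La_y$. Set
\[
f_{x,p}(z):=\qv{p,F(x,z)}+\tfrac12|G(x,z)^*p|^2,\qquad\|f\|_*:=\sup|f|/\fn^2 .
\]
Replace $p$ by $\Pi_np$, use \eqref{Glip} and truncate. This shows that $f_{x,p}$ is a $\|\cdot\|_*$-limit of bounded Lipschitz functions, and that $(x,p)\mapsto f_{x,p}$ is continuous for this norm. By \eqref{compare}, the limit $\La_y(f_{x,p})$ exists. Define
\[
\sH(x,p):=\La_{\Up x}(f_{x,p}),\qquad L(x,v):=\sup_{p\in H}\{\qv{p,v}-\sH(x,p)\}.
\]
The functional $\La_y$ is monotone and convex, so $\sH$ is convex in $p$, and $\sH(x,0)=0$. By \eqref{expmom},
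\begin{equation}\label{Hbound}
|\sH(x,p)|\le K(1+|x|^2+|p|^2).
\end{equation}
Hence $\sH$ is Lipschitz in $p$ on bounded subsets of $H\times H$. The rate function is
\[
I(\psi):=\int_0^1L(\psi,\dot\psi-A\psi)\,dt\quad\text{if }\psi\in\SD_A(x_0),\qquad I(\psi):=+\infty\quad\text{otherwise}.
\]
For the lower bound we assume that
\begin{equation}\label{finite}
\dim\sY<\infty\quad\text{and}\quad\Ran\Up^*\subset\mathcal D(A).
\end{equation}
We then call $x\in H$ \emph{steerable} if
\begin{equation}\label{steer}
\qv{A\Up^*q,x}+\sH(x,\Up^*q)\to\infty\quad\text{as }|q|\to\infty,\ q\in\sY .
\end{equation}
Nothing is required in the unobserved directions. Every state is steerable if $\Up GG^*\Up^*\ge cI$, and the condition is void if $\sY=\{0\}$. It can also hold when $G=0$; see Theorem~\ref{thm:ns}.

\begin{thm}\label{thm:ldp}
Under Assumptions~\ref{ass:env}, \ref{ass:slow} and~\ref{ass:P}, $I$ is a good rate function on $C([0,1];H)$, and the following hold.
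\begin{itemize}
\item[(a)] For every closed set $\mathcal S$, $\limsup_{\e\to0}\e\log\PP(X^\e\in\mathcal S)\le-\inf_{\mathcal S}I$.
\item[(b)] Suppose \eqref{finite} holds and $\psi(t)$ is steerable for all $t$. Then, for every $\dl>0$,
\[
\liminf_{\e\to0}\e\log\PP(\|X^\e-\psi\|_\infty<\dl)\ge-I(\psi).
\]
\end{itemize}
In particular, if \eqref{finite} holds and every state is steerable, then $X^\e$ satisfies the LDP with speed $\e$ and rate function $I$.
\end{thm}

\begin{exm}[Steerability cannot be omitted]\label{ex:counter}
Let $\SE=\rr/2\pi\mathbb Z$, $V=1$ and $z_0=\pi$. The environment follows $\dot\zeta=(|y|\wedge1)+1-\cos\zeta$ and is reset to $\pi$ at the times of a Poisson process of rate $1$. It is thus ergodic in total variation, uniformly in $y$ and $z$. Let $H=\sY=\rr$, $\Up=1$, $x_0=0$ and
\[
\dot X^\e=1-\cos\zeta^\e ,
\]
that is, $A=-1$, $F(x,z)=x+1-\cos z$ and $G=0$.

Assumptions~\ref{ass:env} and~\ref{ass:slow} are immediate. The frozen flow is uniquely ergodic, and two copies with the same Poisson clock merge at the first reset. Hence the expectations in Assumption~\ref{ass:P} for different $z$ differ by a factor $e^{o(T)}$, uniformly. Their supremum is submultiplicative, so that assumption holds. The event of no reset gives $\La_0(f)\ge f(0)-1$. Therefore $\sH(0,p)\ge-1$, and the zero path has $I(0)\le1$.

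Now divide time into rounds. A round starts at $\pi$, lasts for fast time $1/2$, and then continues until the next visit to $\pi$. During the first part $\zeta\in[\pi,3\pi/2]$, so $X^\e$ gains at least $\e/2$. In the second part of round $j\le2/\e$ we thus have $X^\e\ge j\e/2$, and this part takes fast time at most
\[
\int_0^{2\pi}\frac{dz}{j\e/2+1-\cos z}\le\frac{2\pi}{\sqrt{j\e}} .
\]
The first $n$ rounds take slow time at most $n\e/2+4\pi\sqrt{n\e}$, which is less than $1$ if $n\e\le1/200$. Hence $X^\e(1)\ge1/500$ almost surely for small $\e$. A neighborhood of a path of finite cost has probability zero.
\end{exm}

\subsection{Exponential moments for adapted inputs}
Set $\sv:=\sqrt V$. For $|f|\le m$, let $\fP_n\phi(z):=\EE_z^y[e^{\int_0^nf(\zeta_t)dt}\phi(\zeta_n)]$. By (E1), $\fP_1\sv\le(2e^m)^{-1}\sv+K$ with $K$ depending on $m$. Iterating, and using $\fP_j1\le e^{m(n-j)}\fP_n1$ for $j\le n$, we obtain
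\begin{equation}\label{growth}
\fP_n\sv\le(2e^m)^{-n}\sv+K_m\fP_n1\le(2^{-n}\sv+K_m)\fP_n1 .
\end{equation}
This uses only (E1), and it also holds with $V$ in place of $\sv$. Fix $R>4K_m\vee\sv(z_0)$ and set $\chi:=(1-\sv/R)_+$.

\begin{lem}\label{lem:block}
Let $y\in\sY$, $\ka>0$, and let $f$ be Lipschitz with $|f|\le m$. There are $N\in\mathbb N$ and $\dl>0$ such that, for every input with $|y_t-y|\le\dl$ on $[0,N]$,
\begin{equation}\label{block}
\begin{aligned}
\EE\big[e^{\int_0^Nf(\zeta_t)dt}\,\sv(\zeta_N)\mid\CF_0\big]&\le e^{N(\La_y(f)+\ka)}\sv(\zeta_0),\\
\EE\big[e^{\int_0^Nf(\zeta_t)dt}\,\chi(\zeta_N)\mid\CF_0\big]&\ge e^{N(\La_y(f)-\ka)}\chi(\zeta_0).
\end{aligned}
\end{equation}
The same $\dl$ works for all multiples of $N$. Moreover, $(y,x,p)\mapsto\La_y(f_{x,p})$ is continuous.
\end{lem}
\begin{proof}
Write $\La=\La_y(f)\in[-m,m]$. Choose $R'$ with $P_1^y\sv\le e^{-2m}\sv$ on $\{\sv>R'\}$. Let $\sigma$ be the first integer time at which the frozen process is in $\{\sv\le R'\}$. Then $\EE^y_ze^{2m(\sigma\wedge n)}\le\sv(z)$. Applying Assumption~\ref{ass:P} after time $\sigma$ gives $\fP_n1\le K_\ka e^{n(\La+\ka/2)}\sv$ on all of $\SE$. By the first inequality in \eqref{growth}, $\fP_n\sv$ obeys a bound of the same form. By the second, $\fP_n\chi\ge\frac12\fP_n1$ on $\{\sv\le R\}$ for $n\ge2$. Thus, for some large $N$,
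\[
\fP_N\sv\le\tfrac12e^{N(\La+\ka)}\sv\ \text{ on }\SE,\qquad\fP_N\chi\ge2e^{N(\La-\ka)}\ \text{ on }\{\sv\le R\}.
\]
For $\dl\le1$, (E2) and the Cauchy--Schwarz inequality show that the left sides of \eqref{block} differ from their frozen values by at most $K_{N,f}\dl^{1/2}V(\zeta_0)^2$. This proves \eqref{block} on any given sublevel set of $V$ if $\dl$ is small. When $V(\zeta_0)$ is large, the first inequality follows from (E1) and the second is trivial.

Iteration gives the claim for multiples of $N$. For constant inputs it gives $|\La_{y'}(f)-\La_y(f)|\le\ka$ whenever $|y'-y|\le\dl$. The joint continuity now follows from \eqref{compare}.
\end{proof}

\begin{prop}\label{prop:ldp}
Let $(x,p)=(x^\e,p^\e)$ be adapted processes with values in a fixed compact subset of $H\times H$ and with a fixed deterministic modulus of continuity. Let $\zeta^\e$ be driven by $x$, and set
\[
\CE_t:=\int_0^t\big[\qv{p,F(x,\zeta^\e)}-\sH(x,p)\big]ds+\sqrt\e\int_0^t\qv{p,G(x,\zeta^\e)dW}.
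\]
Then $\e\log\EE\exp(\CE_\tau/\e)\to0$ for all stopping times $\tau=\tau^\e\le1$.
\end{prop}
\begin{proof}
After a Girsanov shift of $W$, the expectation becomes $\wdt\EE e^a$, where
\[
a=\frac1\e\int_0^\tau\big[f_{x(t),p(t)}(\zeta^\e(t))-\sH(x(t),p(t))\big]dt .
\]
Fix a small $\ka>0$. By compactness, finitely many bounded Lipschitz functions approximate all the $f_{x,p}$ within $\ka$ in the norm $\|\cdot\|_*$. Let $m$ bound these functions. This determines $\chi$.

By Lemma~\ref{lem:block}, the compact set is covered by finitely many open sets $O_i$, each with data $(y_i,f_i,N_i,\dl_i)$ satisfying \eqref{block}, such that on $O_i$
\[
|\Up x-y_i|\le\dl_i,\qquad\|f_{x,p}-f_i\|_*\le2\ka,\qquad|\sH(x,p)-\La_{y_i}(f_i)|\le K\ka .
\]
By \eqref{compare}, $K$ does not depend on $\ka$. Let $N$ be a common multiple of the $N_i$, and divide slow time into blocks of length $N\e$. For small $\e$, the oscillation of $(x,p)$ on a block is below a Lebesgue number of the cover. At the start of each block we can therefore choose, measurably, an index $i$ such that $(x,p)$ stays in $O_i$ throughout the block.

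Let $a'$ be obtained from $a$ by replacing the integrand with $f_i(\zeta^\e)-\La_{y_i}(f_i)$. By \eqref{compare}, $\e|\log\wdt\EE e^a-\log\wdt\EE e^{a'}|\le K\ka$. Let $S_k$ be the corresponding integral over the first $k$ blocks. By \eqref{block}, $e^{S_k-kN\ka}\sv(\zeta_{kN})$ is a supermartingale and $e^{S_k+kN\ka}\chi(\zeta_{kN})$ is a submartingale. Stop both at $k=\lceil\tau/(N\e)\rceil$, where $|S_k-a'|\le2mN$. Since $\chi\le1\le\sv$ and $\chi(z_0)>0$, we obtain $\limsup\e|\log\wdt\EE e^{a'}|\le\ka$. Let $\ka\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ldp}}
\begin{proof}[Proof of the upper bound]
For $p\in\mathscr P$, the functional
\[
J_p(\psi):=-\qv{p(0),x_0}-\int_0^1\big[\qv{\dot p+Ap,\psi}+\sH(\psi,p)\big]dt
\]
is continuous, and $I=\sup_pJ_p$ by Lemma~\ref{lem:dual}. So $I$ is lower semicontinuous. By \eqref{Hbound}, $L(x,v)\ge c|v|^2-K(1+|x|^2)$. On a level set of $I$, Gronwall's inequality bounds $\psi$, and then $\dot\psi-A\psi$ is bounded in $L^2$. As in Lemma~\ref{lem:loc}, the level set is compact.

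Apply Proposition~\ref{prop:ldp} with $x=X^\e(\cdot\wedge\tau_\ell)$. On $\{\tau_\ell=1\}$, the weak form of \eqref{slow} gives $\CE_1=J_p(X^\e)$. Hence $\limsup\e\log\PP(J_p(X^\e)>a,\ \tau_\ell=1)\le-a$. If $a<\inf_{\mathcal S}I$, finitely many open sets $\{J_p>a\}$ cover the compact set $\mathcal S\cap\CC_\ell$. Letting $\ell\to\infty$ proves (a).
\end{proof}

\begin{proof}[Proof of the lower bound]
We may assume $I(\psi)<\infty$. Fix $\ka\in(0,1)$ and set
\[
v:=\dot\psi-A\psi,\qquad m_0:=2I(\psi)+4,\qquad b:=1+|A\psi|,\qquad b_n:=1+|A\Pi_n\psi| .
\]
Then $b\in L^2([0,1])$, and $b_n\le b$ is continuous.

\smallskip\noindent\textbf{Step 1. Uniform coercivity.}
The function $\wdt\sH(x,p,q):=\qv{A\Up^*q,x}+\sH(x,p+\Up^*q)$ is convex in $(p,q)$ and vanishes at $(0,0)$. By \eqref{steer}, continuity and compactness, there are $\rho\ge1$ and a bounded neighborhood $\mathcal O$ of $\psi([0,1])$ such that $\wdt\sH(x,0,q)\ge2$ for $x\in\mathcal O$ and $|q|=\rho$. Hence, for some $c_1\in(0,1/\rho]$, we have $\wdt\sH(x,p,q)\ge1$ if in addition $|p|\le c_1\rho$. Convexity along rays gives
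\begin{equation}\label{coercive}
\wdt\sH(x,p,q)\ge c_1|q|\qquad\text{if }x\in\mathcal O\text{ and }1+|p|\le c_1|q| .
\end{equation}

\smallskip\noindent\textbf{Step 2. The clock and the penalty.}
The parameters $K_*,k_0,k_1,k_2\ge1$, $\ell$ and $n$ will be chosen in Step 4. Let $k(s):=k_0\exp(2K_*\int_s^1b^2)$. Given a clock $\sigma$ with $\sigma(0)=0$, define
\begin{gather*}
u:=X^\e-\psi(\sigma),\qquad p:=-k(\sigma)\Pi_nu,\qquad q:=-k_2\Up u,\qquad P:=p+\Up^*q,\\
\Phi(t):=\tfrac12k(\sigma)|\Pi_nu|^2+\tfrac12k_2|\Up u|^2+k_1(t-\sigma),\qquad a:=\big(k_1+b_n(\sigma)|p|\big)/c_1 .
\end{gather*}
The clock initially \emph{runs}, with $\dot\sigma=1$. It \emph{pauses}, with $\dot\sigma=0$, when $|q|$ reaches $2a$, and it runs again when $|q|$ returns to $a$. The clock is $1$-Lipschitz, so $|q|/a$ is uniformly continuous along each path. Hence there are finitely many switches, and $\sigma$ is well defined and adapted. We have $|q|\le2a$ while the clock runs and $|q|\ge a$ while it pauses.

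Let $\tau:=\inf\{t:\Phi(t)\ge m_0\}\wedge\tau_\ell$. Since $\CC_\ell$ is compact, $|(I-\Pi_n)u|\le\dl_n$ before $\tau$, where $\dl_n\to0$ depends only on $n$, $\ell$ and $\psi$. We require $k(0)\dl_n^2\le1$. Then, before $\tau$,
\begin{equation}\label{tube}
\mathsf E:=k(\sigma)|u|^2\le2m_0+1,\qquad 0\le t-\sigma\le m_0/k_1 .
\end{equation}
We also require $k_0$ to be so large that \eqref{tube} implies $k_1|u|\le1$ and $X^\e\in\mathcal O$.

By \eqref{finite}, $\Pi_nX^\e$ and $\Up X^\e$ are finite-dimensional semimartingales. Let $\CE$ be the process of Proposition~\ref{prop:ldp} for the pair $(X^\e,P)$ stopped at $\tau$. It\^o's formula gives
\begin{equation}\label{ito}
-\Phi(\tau)=\CE_\tau+\int_0^\tau D\,dt+O(\e),
\end{equation}
where the error has a deterministic bound and
\[
D=\sH(X^\e,P)+\qv{AP,X^\e}-k_1(1-\dot\sigma)+\dot\sigma\big[K_*b(\sigma)^2k(\sigma)|\Pi_nu|^2-\qv{P,\dot\psi(\sigma)}\big].
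\]

\smallskip\noindent\textbf{Step 3. Lower bounds for $D$.}
We omit the argument $\sigma$ from $\psi,v,k,b,b_n$. Note that $\qv{Ap,u}=k\|\Pi_nu\|_{1/2}^2\ge0$. While the clock pauses, we thus have $\qv{Ap,X^\e}\ge-b_n|p|$, and \eqref{coercive} applies. Hence
\begin{equation}\label{Dpause}
D\ge c_1|q|-b_n|p|-k_1\ge0 .
\end{equation}

While the clock runs, set $P':=P/(1+\ka)$. By \eqref{Glip}, the Lipschitz bound on $F$, and the inequality $|\xi|^2\ge(1+\ka)^{-1}|\xi'|^2-\ka^{-1}|\xi-\xi'|^2$,
\[
f_{X^\e,P}\ge(1+\ka)f_{\psi,P'}-K|P||u|-K\ka^{-1}\|P\|_\gamma^2|u|^2\quad\text{on }\SE .
\]
Since $|q|\le2a$, the vector $P$ lies in a bounded subset of $H_n+\Ran\Up^*$ that does not depend on $k_2$. Moreover, $|\Up X^\e-\Up\psi|=|q|/k_2$. For large $k_2$, the continuity in Lemma~\ref{lem:block} therefore gives
\begin{equation}\label{k2}
\La_{\Up X^\e}(f_{\psi,P'})\ge\sH(\psi,P')-\ka/2\ge\qv{P',v}-L(\psi,v)-\ka/2 .
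\end{equation}
By convexity, $\La_y((1+\ka)f)\ge(1+\ka)\La_y(f)$. In addition,
\[
\qv{AP,X^\e}-\qv{P,\dot\psi}=\qv{AP,u}-\qv{P,v}\ge k\|\Pi_nu\|_{1/2}^2-K|q||u|-\qv{P,v}.
\]
Combining these estimates, we obtain
\[
D\ge-(1+\ka)L(\psi,v)-\ka+k\|\Pi_nu\|_{1/2}^2+K_*b^2k|\Pi_nu|^2-\mathcal R,
\]
where
\[
\mathcal R=K_\ka\big(|p||u|+|q||u|+|q|^2|u|^2+\mathsf E\,k\|\Pi_nu\|_\gamma^2\big).
\]
We have $|p||u|\le\mathsf E$ and $|q||u|\le2c_1^{-1}(k_1|u|+b\mathsf E)$. For the last term of $\mathcal R$ we use \eqref{tube} and interpolation, since $\gamma<1/2$. This yields
\begin{equation}\label{Kstar}
\mathcal R\le k\|\Pi_nu\|_{1/2}^2+K_*\big(k_1|u|+b^2\mathsf E\big),
\end{equation}
provided $K_*$ exceeds a constant that depends on $\ka$ and $\psi$ but not on $k_0,k_1,k_2,\ell,n$. Since $\mathsf E\le k|\Pi_nu|^2+k(0)\dl_n^2$, while the clock runs we have
\begin{equation}\label{Drun}
D\ge-(1+\ka)L(\psi,v)-\ka-K_*k_1|u|-K_*b^2k(0)\dl_n^2 .
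\end{equation}

\smallskip\noindent\textbf{Step 4. Conclusion.}
Choose the parameters in the following order, meeting also the requirements of Step 2.
\begin{itemize}
\item[(1)] Take $K_*$ as in \eqref{Kstar}.
\item[(2)] Take $k_1$ such that $|\psi(t)-\psi(s)|<\dl/2$ for $|t-s|\le m_0/k_1$.
\item[(3)] Take $k_0$ such that \eqref{tube} implies $|u|<\dl/2$ and $K_*k_1|u|\le\ka$.
\item[(4)] Take $\ell$ such that $\limsup\e\log\PP(\tau_\ell<1)\le-m_0$.
\item[(5)] Take $n$ such that $K_*k(0)\dl_n^2\int_0^1b^2\le\ka$.
\item[(6)] Take $k_2$ as in \eqref{k2}.
\end{itemize}
Since $L\ge0$, the change of variables $s=\sigma(t)$ in \eqref{Drun}, together with \eqref{Dpause}, gives $\int_0^\tau D\,dt\ge-(1+\ka)I(\psi)-3\ka$. The stopped pair $(X^\e,P)$ has values in a fixed compact set and a fixed modulus of continuity. Proposition~\ref{prop:ldp} and \eqref{ito} therefore give
\[
\liminf_{\e\to0}\e\log\EE e^{-\Phi(\tau)/\e}\ge-(1+\ka)I(\psi)-3\ka>-m_0 .
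\]
If $\tau_\ell=1$ and $\Phi(\tau)<m_0$, then $\tau=1$, and $\|X^\e-\psi\|_\infty<\dl$ by \eqref{tube}. Hence
\[
\EE e^{-\Phi(\tau)/\e}\le\PP(\|X^\e-\psi\|_\infty<\dl)+e^{-m_0/\e}+\PP(\tau_\ell<1).
\]
The last two terms are of smaller exponential order than the left side. Letting $\ka\to0$ proves (b).
\end{proof}

\section{Moderate deviations}\label{sec:mdp}

\subsection{Assumption and main result}
In this section $\Up$ is any bounded operator, and Assumption~\ref{ass:P} is replaced by mixing in a weighted Wasserstein distance.

\begin{ass}\label{ass:M}
Each $P^y_t$ has an invariant probability measure $\pi^y$, and $[P_t^y\phi]\le Ke^{-ct}[\phi]$ for all $y$, $t$ and $\phi$.
\end{ass}
Set $\bar F(x):=\pi^{\Up x}(F(x,\cdot))$ and $F_c(x,z):=F(x,z)-\bar F(x)$. Define
\begin{gather*}
U(x,\cdot):=\int_0^\infty P_t^{\Up x}F_c(x,\cdot)\,dt,\\
C_F(x):=\pi^{\Up x}(F_c\otimes U+U\otimes F_c),\qquad C_G(x):=\pi^{\Up x}(GG^*),\qquad C:=C_F+C_G .
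\end{gather*}
The operator $C_F$ is the Green--Kubo covariance, so it is nonnegative. The drift $\bar F$ has linear growth and, by Lemma~\ref{lem:poisson} below, is locally Lipschitz. Let $\bar X$ be the mild solution of $\dot{\bar X}=A\bar X+\bar F(\bar X)$ with $\bar X(0)=x_0$.

\begin{thm}\label{thm:mdp}
Let Assumptions~\ref{ass:env}, \ref{ass:slow} and~\ref{ass:M} hold, and let $\bar F$ be G\^ateaux differentiable at each $\bar X(t)$. Suppose that $h=h(\e)\to\infty$ and $r:=\sqrt\e\,h\to0$. Then $\eta^\e:=(X^\e-\bar X)/r$ satisfies the LDP in $C([0,1];H)$ with speed $h^{-2}$ and good rate function
\[
S(\eta)=\int_0^1\sup_{p\in H}\Big\{\qv{p,\dot\eta-A\eta-D\bar F(\bar X)\eta}-\tfrac12\qv{C(\bar X)p,p}\Big\}dt,\qquad\eta\in\SD_A(0),
\]
and $S(\eta)=+\infty$ otherwise.
\end{thm}
As in \cite[Lemma 2.5]{QY}, the integrand is $\frac12|[C(\bar X)^{1/2}]^\dagger v|^2$ if the residual $v=\dot\eta-A\eta-D\bar F(\bar X)\eta$ lies in the range of $C(\bar X)^{1/2}$, and it is infinite otherwise. Here $\dagger$ denotes the Moore--Penrose inverse.

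\subsection{The Poisson equation and exponential moments}

\begin{lem}\label{lem:poisson}
Let $\alpha\in(0,1)$. For $x,x',p$ in a bounded set, $\bar F$ is Lipschitz and
\begin{equation}\label{Ubounds}
|U(x,\cdot)|\le KV,\qquad[U(x,\cdot)]\le K,\qquad|U(x,\cdot)-U(x',\cdot)|\le K_\alpha|x-x'|^\alpha V^2 .
\end{equation}
With $g=\qv{p,F_c(x,\cdot)}$, $u=\qv{p,U(x,\cdot)}$ and $y=\Up x$,
\begin{equation}\label{gu}
|P_t^y(gu)-\pi^y(gu)|\le Ke^{-ct/2}V^2 .
\end{equation}
On bounded sets, $C_F$ and $\Pi_nC_G\Pi_n$ are bounded and uniformly continuous in operator norm.
\end{lem}
\begin{proof}
By (E1), $\pi^y(V^8)\le K$. Hence $|P_t^y\phi-\pi^y(\phi)|\le Ke^{-ct}[\phi]V$. Write $P_t^{y'}-P_t^y$ as a telescoping sum over steps of length at most one. Then (E1), (E2) and Assumption~\ref{ass:M} give, uniformly in $t$,
\[
|P_t^{y'}\phi-P_t^y\phi|\le K[\phi]|y-y'|V^2,\qquad|\pi^{y'}(\phi)-\pi^y(\phi)|\le K[\phi]|y-y'| .
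\]
These bounds extend to $H$-valued $\phi$ by duality, and $[F(x,\cdot)]\le K$. Thus $\bar F$ is Lipschitz and
\[
|P_t^{\Up x}F_c(x,\cdot)-P_t^{\Up x'}F_c(x',\cdot)|\le K\big(|x-x'|\wedge e^{-ct}\big)V^2 .
\]
Integration in $t$ gives \eqref{Ubounds}.

If $g_s$ is $g$ truncated at height $s\ge1$, then $[g_su]\le Ks$ and $|(g-g_s)u|\le KV^2/s$. Optimizing over $s$ gives \eqref{gu}, and also $|\pi^{y'}(gu)-\pi^y(gu)|\le K|y-y'|^{1/2}$. With \eqref{Ubounds} and \eqref{Glip}, this proves the last assertion.
\end{proof}

\begin{prop}\label{prop:mdp}
Fix $R$, $n$ and $\iota\in\{0,1\}$. Let $x,p$ be adapted processes bounded by $R$, and let $\zeta^\e$ be driven by $x$. Suppose that
\begin{equation}\label{slowvar}
|x(t)-x(s)|\le Rr\e^{\beta/2}\ \text{ for }|t-s|\le\e,\qquad|p(t)-p(s)|\le\frac R{\sqrt\e}\int_s^t\fn(\zeta^\e)\ \text{ for }s\le t .
\end{equation}
If $\iota=1$, suppose also that $p$ takes values in $H_n$. Set
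\[
\CE_t:=\frac1r\int_0^t\qv{p,F_c(x,\zeta^\e)}ds+\frac\iota h\int_0^t\qv{p,G(x,\zeta^\e)dW}-\frac12\int_0^t\qv{(C_F+\iota C_G)(x)p,p}ds .
\]
For every $\ka>0$ there is $N$ with the following property for all small $\e$. If $s$ belongs to the grid $t_k=k/\lfloor1/(N\e)\rfloor$ and $\sigma\in[s,1]$ is a stopping time with values in this grid, then
\[
\big|\log\EE\exp\big(h^2(\CE_\sigma-\CE_s)\big)\big|\le\ka h^2 .
\]
\end{prop}
\begin{proof}
Let $g=\qv{p,F_c(x,\cdot)}$ and $q=\frac\iota2|G(x,\cdot)^*p|^2-\frac12\qv{(C_F+\iota C_G)(x)p,p}$. After a Girsanov shift of $W$, the exponent becomes $\e^{-1}\int_s^\sigma(rg+r^2q)\,dt$. We work under the shifted measure. Each block has fast length $T\in[N,2N]$, and we assume $e^{-cN}\le1/2$. Constants without the subscript $N$ do not depend on $N$.

Choose $\alpha<1$ with $\alpha(1+\beta)>1$. Since $r/\sqrt\e\to\infty$,
\[
\dl:=(r\e^{\beta/2})^\alpha+\sqrt\e=o(r).
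\]

\smallskip\noindent\textbf{Step 1. One block.}
Let $\EE_k$ denote conditional expectation at time $t_k$. Let $V_k$ and $u_k$ be the values of $V(\zeta^\e)$ and $\qv{p,U(x,\zeta^\e)}$ at that time. Let $\Xi$, $\Theta$ and $\mathfrak N$ be the integrals of $g$, $q$ and $\fn$ over $[t_k,t_{k+1}]$, divided by $\e$. A tilde denotes the same quantity with $x$, $p$ and the input frozen at time $t_k$.

The oscillation of $p$ on the block is at most $R\sqrt\e\,\mathfrak N$. By (E2), \eqref{expmom} and Lemma~\ref{lem:poisson},
\[
\EE_k\big[|\Xi-\wdt\Xi|+|u_{k+1}-\wdt u_{k+1}|\big]\le K_N\dl V_k^2,\qquad\EE_k|\Theta-\wdt\Theta|\le o(1)V_k^2 .
\]
The conditional $L^4$ norms of $\Xi,\wdt\Xi,u_{k+1},\wdt u_{k+1}$ are at most $K_NV_k$. By interpolation, the first two differences have conditional $L^2$ norm at most $K_N\dl^{1/3}V_k^{4/3}$.

For the frozen quantities, with $y=\Up x(t_k)$, the Markov property gives the exact identities
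\[
\EE_k[\wdt\Xi+\wdt u_{k+1}]=u_k,\qquad\EE_k\big[\tfrac12\wdt\Xi^2+\wdt\Xi\,\wdt u_{k+1}+\wdt\Theta\big]=\int_0^TP^y_t(gu+q)(\zeta^\e(t_k))\,dt .
\]
We have $\pi^y(gu+q)=0$ and $[q]\le K$. So \eqref{gu} bounds the last integral by $KV_k^2$, uniformly in $N$.

Let $Y:=e^{r\Xi+r^2\Theta}$. Its Taylor remainders in $r$ of orders $j=1,2,3$ are at most $r^je^{K\mathfrak N}$, and $\EE_ke^{2K\mathfrak N}\le K_NV_k$ by \eqref{expmom}. Also $K_Nr\dl V_k^2\le r^2V_k^4+K_N^2\dl^2$. Using (E1), we conclude that for small $\e$,
\begin{equation}\label{oneblock}
\begin{gathered}
\big|\EE_k[Y(1+ru_{k+1})]-(1+ru_k)\big|\le K_1r^2V_k^4+K_N\dl^2,\\
\EE_k[YV_{k+1}^4]\le KV_k^2+K_NrV_k^4\le\tfrac12V_k^4+K_2 .
\end{gathered}
\end{equation}

\smallskip\noindent\textbf{Step 2. Test functions.}
Choose $B\ge4K_1$, independent of $N$, such that $|u_k|\le\sqrt BV_k^2$. Set
\[
s_k:=Br^2V_k^4,\qquad\Psi_k^\pm:=1+ru_k\pm s_k,\qquad\varpi:=BK_2r^2+K_N\dl^2 .
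\]
Since $r|u_k|\le\sqrt{s_k}$, we have $\Psi_k^+\ge3/4$ and $\Psi_k^-\le5/4$. By \eqref{oneblock},
\[
\EE_k[Y\Psi_{k+1}^+]\le\Psi_k^++\varpi\le(1+2\varpi)\Psi_k^+,\qquad\EE_k[Y\Psi_{k+1}^-]\ge\Psi_k^-+s_k/4-\varpi .
\]
If $\Psi_k^-\ge1/2$, the last expression is at least $(1-2\varpi)\Psi_k^-$. If $\Psi_k^-<1/2$, then $s_k+\sqrt{s_k}>1/2$, so $s_k>1/8\ge4\varpi$ for small $\e$. In both cases,
\[
\EE_k[Y(\Psi_{k+1}^-)_+]\ge(1-2\varpi)(\Psi_k^-)_+ .
\]
By (E1), $\EE\Psi_k^\pm\to1$ uniformly in $k$. There are at most $1/(N\e)$ blocks. Optional stopping now gives
\[
\big|\log\EE\exp\big(h^2(\CE_\sigma-\CE_s)\big)\big|\le1+\frac{4\varpi}{N\e}=h^2\Big(\frac{4BK_2}N+o(1)\Big).
\]
It remains to take $N$ large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mdp}}
We call events \emph{negligible} if their probabilities satisfy $h^{-2}\log\PP\to-\infty$. Random variables are negligible if, for each $a>0$, the event that they exceed $a$ is negligible.

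\begin{proof}
\textbf{Step 1. Localization.}
Fix $\ell$ so that $\PP(\tau_\ell<1)\le e^{-1/\e}$ for small $\e$. Let $\tau$ be the minimum of $\tau_\ell$ and the first time $t$ at which
\[
\|M\|_{\beta,t}>h\e^{-\beta/2}\qquad\text{or}\qquad\|\fn(\zeta^\e)\|_{L^8([0,t])}>h\e^{-1/8}.
\]
By (E1), $\|\fn(\zeta^\e(t))\|_{L^j(\Omega)}\le K\sqrt j$, so $\|\fn(\zeta^\e)\|_{L^8([0,1])}$ has Gaussian tails. Thus $\{\tau<1\}$ is negligible.

Convolution with $e^{tA}$ maps $L^8([0,1];H)$ into $C^{3/4}([0,1];H)$. Hence $x:=X^\e(\cdot\wedge\tau)$ is bounded, and its increments over time $\e$ are at most $K(\e^\theta+h\e^{5/8}+r\e^{\beta/2})$. So $x$ satisfies \eqref{slowvar}.

From now on $\zeta^\e$ and $M$ are defined with $x$ in place of $X^\e$. Set
\[
\Gamma(t):=\frac1r\int_0^tF_c(x,\zeta^\e)ds,\qquad\lambda(t):=\int_0^te^{(t-s)A}d\Gamma(s),\qquad Z:=\lambda+M/h .
\]
On $\{\tau=1\}$,
\begin{equation}\label{eta}
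\eta^\e(t)=Z(t)+\int_0^te^{(t-s)A}\,\frac{\bar F(\bar X+r\eta^\e)-\bar F(\bar X)}r\,ds .
\end{equation}

\smallskip\noindent\textbf{Step 2. Exponential tightness of $Z$.}
For $M/h$ this follows from Lemma~\ref{lem:loc}. To treat $\lambda$, let
\[
\omega:=\frac1r\sup_{t\le1}\int_t^{t+\sqrt\e}\fn(\zeta^\e)ds .
\]
Apply \eqref{expmom} on windows of fast length $T=\e^{-1/2}$. This gives $\PP(\omega>a)\le KT\exp(KT-ca^2h^2T)$, so $\omega$ is negligible. For fixed $N$ and small $\e$, $K\omega$ bounds the variation of $\Gamma$ on each grid block. It also bounds the projection of $\lambda$ onto the modes with $\alpha_j>\e^{-1/2}$.

Let $\Sigma$ be the projection of $\lambda$ onto the modes with $j>n$ and $\alpha_j\le\e^{-1/2}$. Let $K_C\ge1$ bound $\|C_F(x)\|$, and put $\rho=\alpha_{n+1}/K_C$. The process $p=\rho\Sigma$, stopped when $|\Sigma|=1$, satisfies \eqref{slowvar}. Up to that time, the energy inequality gives, with $\iota=0$,
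\[
\frac\rho2|\Sigma(t)|^2\le\int_0^t\qv{p,d\Gamma}-K_C\int_0^t|p|^2ds\le\CE_t .
\]
Let $a<1/2$, and let $\sigma$ be the first grid time with $|\Sigma|\ge a$, or $1$ if there is none. If $\|\Sigma\|_\infty\ge2a$ and $\omega$ is small, then $|\Sigma(\sigma)|\ge a$ and $|\Sigma|<1$ on $[0,\sigma]$. Proposition~\ref{prop:mdp} and Chebyshev's inequality yield
\[
\limsup_{\e\to0}h^{-2}\log\PP(\|\Sigma\|_\infty\ge2a)\le-\frac{\alpha_{n+1}a^2}{2K_C}.
\]
So $\Pi_n\lambda$ is an exponentially good approximation of $\lambda$.

Next use Proposition~\ref{prop:mdp} with constant $p=\pm\rho e_j$, and optimize over $\rho$. For fixed $s$ and $\dl$,
\[
\limsup_{\e\to0}h^{-2}\log\PP\Big(\sup_{s\le t\le(s+\dl)\wedge1}|\qv{\Gamma(t)-\Gamma(s),e_j}|>2a\Big)\le-\frac{a^2}{2K_C\dl}.
\]
Hence $\Pi_n\Gamma$ is exponentially tight, and so is its continuous image $\Pi_n\lambda$. By \cite[Lemma 3.3]{FK}, $\lambda$ and $Z$ are exponentially tight.

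\smallskip\noindent\textbf{Step 3. The LDP for $Z$.}
By \eqref{eta} and Gronwall's inequality, $\|x-\bar X\|_\infty\le Kr\|Z\|_\infty$ on $\{\tau=1\}$. Thus $\|x-\bar X\|_\infty$ is negligible. For $p\in\mathscr P$ and $\iota=1$, integration by parts gives
\[
l_p(Z):=-\int_0^1\qv{\dot p+Ap,Z}dt=\CE_1+\frac12\int_0^1\qv{C(x)p,p}dt .
\]
The last integral is bounded, and it differs negligibly from the one with $\bar X$ in place of $x$. Proposition~\ref{prop:mdp} for $2p$ gives $\EE e^{2h^2l_p(Z)}\le e^{Kh^2}$, so negligible events can be discarded by the Cauchy--Schwarz inequality. The same proposition for $p$ then gives
\[
\lim_{\e\to0}h^{-2}\log\EE e^{h^2l_p(Z)}=\frac12\int_0^1\qv{C(\bar X)p,p}dt .
\]
The functionals $l_p$ form a linear space that separates continuous paths. The G\"artner--Ellis and Dawson--G\"artner theorems, the inverse contraction principle \cite[Theorems 2.3.6, 4.6.1, 4.2.4]{DZ} and Step 2 give the LDP for $Z$. By Lemma~\ref{lem:dual}, its rate function is $S$ with the term $D\bar F(\bar X)\eta$ deleted.

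\smallskip\noindent\textbf{Step 4. Linearization.}
Let $\widehat\eta$ solve $\widehat\eta(t)=Z(t)+\int_0^te^{(t-s)A}D\bar F(\bar X)\widehat\eta\,ds$. The map $Z\mapsto\widehat\eta$ is a linear homeomorphism that maps $\SD_A(0)$ onto itself. Hence $\widehat\eta$ is exponentially tight and satisfies the LDP with rate $S$. On $\{\tau=1,\ r\|\widehat\eta\|_\infty\le1\}$, Gronwall's inequality gives
\[
\|\eta^\e-\widehat\eta\|_\infty\le K\int_0^1\Big|\frac{\bar F(\bar X+r\widehat\eta)-\bar F(\bar X)}r-D\bar F(\bar X)\widehat\eta\Big|ds .
\]
As a function of the path $\widehat\eta$, the right side tends to zero pointwise and is equi-Lipschitz on bounded sets. It therefore tends to zero uniformly on compact sets. Thus $\eta^\e$ and $\widehat\eta$ are exponentially equivalent.
\end{proof}

\section{Navier--Stokes realizations}\label{sec:ns}

\subsection{Assumptions and main result}
Let $\SE$ be the space of mean-zero functions in $L^2(\rr^2/2\pi\mathbb Z^2)$, with $d(w,w')=|w-w'|$. For $k\in\mathbb Z^2\setminus\{0\}$, let $\se_k,\se_{-k}$ be the normalized sine and cosine with wave vector $k$. With the Biot--Savart operator $\mathcal K$, set $\CN(w,w'):=(\mathcal Kw\cdot\nabla)w'$ and $\wdt\CN(w,w'):=\CN(w,w')+\CN(w',w)$. The environment is
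\begin{equation}\label{NS}
dw=\big[\nu(y_t)\Delta w-\CN(w,w)+\mathsf g(y_t)\big]dt+\sum_{k\in\CZ}b_k(y_t)\se_k\,dB_k .
\end{equation}
Call a pair $(j,k)$ \emph{admissible} if $j,k$ are not parallel and $|j|\ne|k|$. A direct computation gives
\begin{equation}\label{bracket}
\CN(\se_j,\se_j)=0,\qquad\se_{\pm(j+k)}\in\operatorname{span}\{\wdt\CN(\se_{\pm j},\se_{\pm k})\}\quad\text{for admissible }(j,k).
\end{equation}
A finite symmetric set $\CZ$ is \emph{saturating} if every nonzero vector of $\mathbb Z^2$ is reached from $\CZ$ by steps $j\mapsto j+k$ with $k\in\CZ$ and $(j,k)$ admissible. The set $\{\pm(1,0),\pm(1,1)\}$ is saturating \cite[Section 4]{HM06}.

\begin{ass}\label{ass:ns}
The set $\CZ$ is saturating. The map $y\mapsto\sa(y):=(\nu,\mathsf g,b)(y)$ is $C^1$ with bounded derivative. It takes values in a compact subset $\mathscr A$ of $(0,\infty)\times(W^{2,2}\cap\SE)\times(\rr\setminus\{0\})^\CZ$.
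\end{ass}
We take $V(w)=e^{\varkappa|w|^2}$ with a small $\varkappa>0$. Then $[\sqrt V]<\infty$ and $\fn(w)$ is comparable to $1+|w|$. In particular, Assumption~\ref{ass:slow} allows every Lipschitz map $F:H\times\SE\to H$.

\begin{thm}\label{thm:ns}
Under Assumptions~\ref{ass:slow} and~\ref{ass:ns}, the system \eqref{slow}, \eqref{NS} has a unique solution, and Assumptions~\ref{ass:env}, \ref{ass:P} and~\ref{ass:M} hold.
\begin{itemize}
\item[(a)] Suppose \eqref{finite} holds. A state $x$ is steerable if and only if, for every $q\ne0$, there is $w\in\SE$ such that
\begin{equation}\label{criterion}
G(x,w)^*\Up^*q\ne0\qquad\text{or}\qquad\qv{A\Up^*q,x}+\qv{q,\Up F(x,w)}>0 .
\end{equation}
If this holds for all $x$, then $X^\e$ satisfies the LDP of Theorem~\ref{thm:ldp}.
\item[(b)] Suppose $F$ is G\^ateaux differentiable on $H\times\SE$, with directional derivative jointly continuous in the point and the direction. Then $\bar F$ is G\^ateaux differentiable, and the MDP of Theorem~\ref{thm:mdp} holds.
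\end{itemize}
\end{thm}
Condition \eqref{criterion} says that no direction of motion is forbidden to $\Up X^\e$. It holds in Example~\ref{ex:main}, because $\Up\mathsf B$ is onto.

\subsection{Auxiliary lemmas}
We use the following standard facts; see \cite{KS,HM06}. Equation \eqref{NS} is well posed in the variational sense. For constant parameters, the solution in $C([0,1];\SE)$ is a $C^1$ function of $\sa$, $w_0$ and the continuous path $B$. By parabolic smoothing, $D_{w_0}w_1$ is compact. For the same reason, for each $t>0$ and $R$, the laws of $w_t$ with $|w_0|\le R$ and $\sa\in\mathscr A$ are tight.

\begin{lem}\label{lem:nsE}
Assumption~\ref{ass:env} holds, and the coupled system is well posed.
\end{lem}
\begin{proof}
Let $\nu_0$ be the smallest viscosity in $\mathscr A$. For every input, $d|w|^2\le(K-\frac32\nu_0|\nabla w|^2)dt+d\mathsf m$, where $\mathsf m$ is a martingale with $d\qv{\mathsf m}\le K|w|^2dt$. Apply the exponential supermartingale inequality to $e^{-\nu_0(t-s)}|w_s|^2$ and to $|w_s|^2$. For some $\varkappa_0>0$ and all $\ka\in(0,\varkappa_0]$, this gives
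\begin{equation}\label{nsmom}
\EE e^{\ka|w_t|^2}\le K\exp\big(\ka e^{-\nu_0t}|w_0|^2\big),\qquad\EE\exp\Big(\ka|w_t|^2+\ka\nu_0\int_0^t|\nabla w|^2\Big)\le e^{Kt+\ka|w_0|^2}.
\end{equation}
So (E1) holds with $\varkappa=\varkappa_0/8$.

Let $\wdt w$ solve the equation with parameters $\wdt\sa$, and set $\rho=w-\wdt w$. Ladyzhenskaya's inequality gives $|\qv{\CN(\rho,\wdt w),\rho}|\le K|\rho|^{3/2}|\nabla\rho|^{1/2}|\nabla\wdt w|$. Hence
\begin{equation}\label{nsdiff}
d|\rho|^2\le K_0(1+|\nabla\wdt w|^{4/3})|\rho|^2dt+K|\sa-\wdt\sa|^2(1+|\nabla\wdt w|^2)dt+2\sum_k(b_k-\wdt b_k)\qv{\rho,\se_k}dB_k .
\end{equation}
Set $\CG_t:=\exp(K_0\int_0^t(1+|\nabla\wdt w|^{4/3}))$. Since $4/3<2$, \eqref{nsmom} gives, for all $j\ge1$, $\ka>0$ and $t\le T$,
\begin{equation}\label{Gmom}
\EE\CG_t^j\le K_{j,\ka,T}V(w_0)^\ka,\qquad\EE[\CG_tV(\wdt w_t)]\le K_TV(w_0).
\end{equation}
In the setting of (E2), \eqref{nsdiff} yields $\EE[\CG_t^{-1}|\rho_t|^2]\le K_T\dl^2(1+|w_0|^2)$. The Cauchy--Schwarz inequality, \eqref{nsmom} and \eqref{Gmom} then give (E2).

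If the input is delayed by $1/j$, the coupled system can be solved step by step. Stop two such approximations when $|X|$ or $\int|\nabla w|^2$ reaches a large level for either of them. By \eqref{nsdiff} and the Burkholder--Davis--Gundy inequality, high moments of $\sup|\rho|$ are bounded by the same moments of the maximal difference of the inputs. Gronwall's inequality for the slow equation shows that the stopped approximations are Cauchy, and \eqref{nsmom} and Lemma~\ref{lem:loc} remove the stopping. The same estimate gives uniqueness.
\end{proof}

For constant parameters, let $J_{s,t}$ be the linearized flow and let $\CG_t$ be defined along the solution itself. The computation leading to \eqref{nsdiff} gives $\|J_{s,t}\|\le\CG_t$.

\begin{lem}\label{lem:dwell}
For every $\sa\in\mathscr A$, all $R,\ka>0$ and every compact $\CC\subset\SE$,
\[
\inf_{|w|\le R,\ w_*\in\CC}\PP_w^\sa\Big(\int_0^1|w_t-w_*|dt<\ka,\ |w_1-w_*|<\ka\Big)>0 .
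\]
\end{lem}

Let $\CB$ be the space of G\^ateaux differentiable $\phi:\SE\to\rr$ with jointly continuous directional derivative and $\|\phi\|_\CB:=\sup(|\phi|+|D\phi|)/V<\infty$.

\begin{lem}\label{lem:LY}
Let $f\in C_b^1(\SE)$ and $\ka>0$. There are a compact set $\CC\ni0$ and a constant $K$ such that, for all $\sa\in\mathscr A$ and $\phi\in\CB$, the Feynman--Kac semigroup with potential $f$ satisfies
\[
\|\fP_2\phi\|_\CB\le\ka\|\phi\|_\CB+K\sup_\CC|\phi|,\qquad\|\fP_1\phi\|_\CB\le K\|\phi\|_\CB .
\]
\end{lem}
Both lemmas are proved in Appendix~\ref{app}. For fixed parameters, versions of the conclusions of Steps 1, 2 and 4 below are known \cite{NPX,LL23,HM08,LL22,HMa}. We give proofs because we need an arbitrary force, potentials that depend on the vorticity, and mixing constants that are uniform in $\sa$.

\subsection{Proof of Theorem~\ref{thm:ns}}
\begin{proof}
\textbf{Step 1. Assumption~\ref{ass:P}.}
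Bounded Lipschitz functions are uniform limits of $C_b^1$ functions \cite{LaL}, so let $f\in C_b^1$ with $|f|\le m$. Apply Lemma~\ref{lem:LY} with $\ka=e^{-2m}/2$. Set $u_n=\fP_n1$ and $a_n=\max_\CC u_n$. Since $a_{n+1}\ge e^{-m}a_n$,
\[
\frac{\|u_{n+2}\|_\CB}{a_{n+2}}\le\frac{\|u_n\|_\CB}{2a_n}+K .
\]
Hence $\|u_n\|_\CB\le Ka_n$. In particular, $u_n\le Ka_nV$, and $u_n\ge a_n/2$ on a ball of fixed radius centered in $\CC$. By Lemma~\ref{lem:dwell}, $u_{n+1}\ge c_Ra_n$ on $\{|w|\le R\}$. So $u_n$ is comparable to $a_n$ on each ball, uniformly in $n$.

By \eqref{growth} for $V$, we have $u_{n+j}\le Ka_j\fP_nV\le Ka_j(V+K_m)u_n$. Thus $a_{n+j}\le Ka_na_j$, and $n^{-1}\log a_n$ converges.

\smallskip\noindent\textbf{Step 2. Assumption~\ref{ass:M}.}
Invariant measures exist by the Krylov--Bogolyubov argument. On $\CB$, the seminorms $[\phi]$, $\sup|D\phi|/V$ and $\|\phi-\phi(0)\|_\CB$ are equivalent, as one sees by integrating along segments. By truncation and smoothing, it suffices to consider $\phi\in\CB$. Lemma~\ref{lem:LY} with $f=0$ gives, uniformly in $\sa$,
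\begin{equation}\label{LY0}
[P_2^\sa\phi]\le\tfrac12[\phi]+K\osc_\CC\phi .
\end{equation}
By \eqref{Gmom}, $[P^\sa_t\phi]\le K[\phi]$ for $t\le1$. Let $[\phi]\le1$ and $\phi(0)=0$. Then $|P_n^\sa\phi|\le KV$, so \eqref{LY0} gives $\sup_n[P_n^\sa\phi]\le K$.

Fix $\sa$ and $\ka\in(0,1)$, and run two independent copies from points of $\CC$. Let $\sigma$ be the first integer time at which both lie in $\{|w|<\ka\}$. By (E1) and Lemma~\ref{lem:dwell}, $\PP(\sigma>n)\to0$ uniformly in the starting points. Conditioning at $\sigma$ bounds $\osc_\CC P_n^\sa\phi$ by $K\ka+K\sup\PP(\sigma>n)^{1/2}$. Therefore $\osc_\CC P_n^\sa\phi\le\dl_n$, where $\dl_n\to0$ does not depend on $\phi$.

We pass to nearby parameters as in \cite{KL}. By the proof of (E2), $\osc_\CC P_n^{\sa'}\phi\le\dl_n+K_n|\sa'-\sa|$. Iterating \eqref{LY0} gives
\[
[P_{2n}^{\sa'}\phi]\le2^{-n}+K\sum_{j<n}2^{j+1-n}\big(\dl_{2j}+K_{2j}|\sa'-\sa|\big).
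\]
This is at most $1/2$ for some $n$ and all $\sa'$ near $\sa$. A finite cover of $\mathscr A$ gives uniform exponential decay.

\smallskip\noindent\textbf{Step 3. Steerability.}
Let $f$ be Lipschitz and $w_*\in\SE$. Applying Lemma~\ref{lem:dwell} on successive unit intervals gives
\[
\La_y(sf)\ge s\big(f(w_*)-\ka\operatorname{Lip}f\big)-K_{\ka,w_*,y}\qquad\text{for all }s>0 .
\]
Hence $\La_y(sf)\to\infty$ as $s\to\infty$ whenever $\sup f>0$. Given $q$ satisfying \eqref{criterion}, the function
\[
f=\qv{A\Up^*q,x}+\qv{q,\Up F(x,\cdot)}+\tfrac{s_0}2|G(x,\cdot)^*\Up^*q|^2
\]
has positive supremum for large $s_0$. For $s\ge s_0$, the left side of \eqref{steer} at $sq$ is at least $\La_{\Up x}(sf)$. A convex function on a finite-dimensional space that tends to infinity along every ray is coercive, so $x$ is steerable. Conversely, if \eqref{criterion} fails for some $q$ and all $w$, the left side of \eqref{steer} is nonpositive on that ray. With Theorem~\ref{thm:ldp}, this proves (a).

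\smallskip\noindent\textbf{Step 4. Differentiability of $\bar F$.}
Fix $x,\xi\in H$, and set $y=\Up x$ and $y_s=\Up(x+s\xi)$. Let $\widehat U:=\sum_{n\ge0}P_n^yF_c(x,\cdot)$. Each term has a jointly continuous directional derivative. By Step 2, the differentiated series converges locally uniformly, so $\widehat U$ has the same property. Since $\widehat U-P_1^y\widehat U=F_c(x,\cdot)$ and $\pi^{y_s}$ is invariant for $P_1^{y_s}$,
\[
\frac{\bar F(x+s\xi)-\bar F(x)}s=\pi^{y_s}\Big(\frac{F(x+s\xi,\cdot)-F(x,\cdot)}s+\frac{P_1^{y_s}\widehat U-P_1^y\widehat U}s\Big).
\]
By the proof of (E2), the pathwise difference quotients of $\widehat U(w_1)$ are bounded in $L^{3/2}(\Omega)$, locally uniformly in the initial point. As $s\to0$, the integrand thus converges uniformly on compact sets to
\[
D_xF(x,w)\xi+\EE_w^y\big[D\widehat U(w_1)\,D_yw_1\,\Up\xi\big].
\]
It is bounded by $K|\xi|V^2$, while $\pi^{y_s}\to\pi^y$ weakly and $\pi^{y_s}(V^8)\le K$. So the difference quotient converges to a bounded linear function of $\xi$. With Theorem~\ref{thm:mdp}, this proves (b).
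\end{proof}

\appendix
\section{Estimates for the Navier--Stokes environment}\label{app}

\subsection{Proof of Lemma~\ref{lem:dwell}}
We use the Agrachev--Sarychev method \cite{AS} in the scaling form of \cite{GHM}, keeping track of the $L^1$ norm of the trajectory. Replace the noise by piecewise constant controls in $\operatorname{span}\{\se_k:k\in\CZ\}$. Write $w\rightsquigarrow w'$ if, for every $\ka>0$, some controlled trajectory from $w$ satisfies
\[
T+\int_0^T|w_t|dt+|w_T-w'|<\ka
\]
for some $T\ge0$. This relation is closed in $w'$. It is transitive by continuous dependence on the initial value.

Let $g,\xi$ be trigonometric polynomials and $w\in\SE$. Consider the solution with initial value $w+\dl^{-1/2}g$ and additional force $\dl^{-1}\xi$. We claim that
\begin{equation}\label{scaling}
w_{\dl t}-\dl^{-1/2}g\to w+t(\xi-\CN(g,g))\qquad\text{as }\dl\to0,\text{ uniformly in }t\le1 .
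\end{equation}
Take a trigonometric polynomial $w^\circ$. Set $z=\dl^{-1/2}g+w^\circ+t(\xi-\CN(g,g))$ and $u=w_{\dl t}-z$. Then
\[
\dot u=\dl\nu\Delta u-\dl\CN(u+z,u)-\dl\CN(u,z)+O(\dl^{1/2}),
\]
so $\frac d{dt}|u|^2\le K\dl^{1/2}(|u|^2+|u|)$. Thus $\limsup_{\dl\to0}\sup_t|u|\le|w-w^\circ|$, which proves \eqref{scaling}.

Let $E$ be the vector space of trigonometric polynomials $g$ such that $w\rightsquigarrow w+sg$ for all $w\in\SE$ and $s\in\rr$. By \eqref{scaling} with $g=0$, it contains the forced modes. For $g\in E$, add $\dl^{-1/2}g$, flow freely for time $\dl$, and subtract $\dl^{-1/2}g$. The middle piece has $L^1$ norm $O(\dl^{1/2})$, so $w\rightsquigarrow w-\CN(g,g)$. If $\se_j,\se_k\in E$, the choice $g=\se_j+s\se_k$ shows that $\wdt\CN(\se_j,\se_k)\in E$. By \eqref{bracket} and saturation, $E$ contains all modes. Hence $w\rightsquigarrow w'$ for all $w,w'\in\SE$.

Fix $w_*$, $T\le1$ and $\ka'>0$. Free trajectories that start close enough to $w_*$ stay within $\ka'$ of it for some fixed positive time. Alternate free phases of this length with very short steering phases toward $w_*$, arranging that time $T$ falls in a free phase. From any initial point, this makes $\int_0^T|w_t-w_*|dt$ and $|w_T-w_*|$ less than $2\ka'$. Wiener measure has full support, so this open event has positive probability. The probability is lower semicontinuous in the initial point, and is therefore bounded below on compact sets.

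Finally, let $|w|\le R$. Choose a small $t_0>0$ and a compact set such that, with probability at least $1/2$, we have $\int_0^{t_0}|w_t-w_*|dt<\ka'$ and $w_{t_0}$ lies in that set. Apply the preceding bound on $[t_0,1]$. A finite net of $\CC$ gives the uniformity in $w_*$. \qed

\subsection{Proof of Lemma~\ref{lem:LY}}
As in \cite{HM06}, we trade a variation of the initial value for a variation of the noise. As in \cite{KNS}, we only use that the latter variations have dense range.

\smallskip\noindent\textbf{Step 1. Dense range.}
This argument is due to Mattingly and Pardoux \cite{MP}. For $v\in L^2([0,1];\rr^\CZ)$, the derivative of $w_1$ in the direction $\int_0^\cdot v$ of the noise is
\[
\mathcal Av:=\int_0^1J_{t,1}\sum_{k\in\CZ}b_k\se_kv_k(t)\,dt .
\]
Fix a path $B$ with the standard quadratic covariations along dyadic partitions. Let $\varphi\perp\Ran\mathcal A$ and $\varphi_t=J_{t,1}^*\varphi$. Then $\qv{\varphi_t,\se_k}\equiv0$ for $k\in\CZ$.

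If $\qv{\varphi_t,\se_j}\equiv0$, differentiation gives $\qv{\varphi_t,\wdt\CN(w_t,\se_j)}\equiv0$. By parabolic smoothing, $\varphi_t$ and $w_t-\sum_kb_k\se_kB_k(t)$ are locally absolutely continuous on $(0,1)$, with values in $L^2$ and $W^{1,2}$ respectively. Taking the pathwise quadratic variation yields $\sum_kb_k^2\qv{\varphi_t,\wdt\CN(\se_k,\se_j)}^2\equiv0$. By \eqref{bracket} and saturation, $\varphi=0$. So $\mathcal A$ has dense range almost surely.

\smallskip\noindent\textbf{Step 2. A local estimate.}
Write $\phi^\sharp=|\phi|+|D\phi|$ and $J=J_{0,1}$. Fix $(\sa,w)$ and $\ka'>0$. Since $J$ is compact and $\mathcal A$ has dense range, almost surely $\inf_v\|J-\mathcal Av\|=0$. Here $v$ runs over a countable dense set of finite-rank operators from $\SE$ to $L^2([0,1];\rr^\CZ)$. Choose $v$ measurably with finitely many values, and approximate the indicator functions of its level sets. We obtain
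\[
v=\sum_{i\le i_0}\chi_i(B)v_i\qquad\text{with}\qquad\EE\|J-\mathcal Av\|^2<\ka'^2 ,
\]
where the $v_i$ are deterministic and the $\chi_i$ are smooth cylindrical functions, bounded with bounded derivatives. By continuity and \eqref{Gmom}, the same $v$ works in a neighborhood of $(\sa,w)$.

Let $Y=\exp\int_0^1f(w_t)dt$, and let $\mathcal D^v$ denote the derivative along the noise. Write $J\xi=(J-\mathcal Av)\xi+\mathcal Av\xi$. Gaussian integration by parts gives
\[
D\fP_1\phi(w)\xi=\EE\big[Y\,D\phi(w_1)(J-\mathcal Av)\xi\big]+\EE\big[\phi(w_1)\mathcal R_\xi\big],
\]
where
\[
\mathcal R_\xi=D_wY\xi+\sum_i\Big(\chi_iY\int_0^1v_i\xi\cdot dB-\mathcal D^{v_i\xi}(\chi_iY)\Big).
\]
By \eqref{Gmom}, $\EE\mathcal R_\xi^2\le K|\xi|^2$ in the neighborhood. A finite cover shows that, for every compact $\CC_1$ and $\ka>0$,
\begin{equation}\label{local}
(\fP_1\phi)^\sharp(w)\le\ka\|\phi\|_\CB+K_{\ka,\CC_1}\big(\EE_w\phi(w_1)^2\big)^{1/2}\qquad\text{on }\mathscr A\times\CC_1 .
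\end{equation}
By tightness and (E1), there is a compact set $\CC\ni0$ such that the last term is at most $\ka\|\phi\|_\CB+K_{\ka,\CC_1}\sup_\CC|\phi|$.

\smallskip\noindent\textbf{Step 3. Reduction to a compact set.}
Direct differentiation gives $(\fP_1\phi)^\sharp(w)\le K\EE_w[\CG_1\phi^\sharp(w_1)]$. By \eqref{nsmom} and \eqref{Gmom}, $\|\CG_1V(w_1)\|_{L^2(\Omega)}\le KV(w)^{\gamma'}$ for some $\gamma'<1$. So $\fP_1$ is bounded on $\CB$. Moreover, there is a compact set $\CC_1$ such that
\[
\EE_w[\CG_1V(w_1);\,w_1\notin\CC_1]\le\ka V(w)\qquad\text{for all }w\text{ and }\sa .
\]
For large $|w|$ this follows from $\gamma'<1$, and for bounded $|w|$ from tightness. Therefore
\[
\|\fP_2\phi\|_\CB\le K\ka\|\phi\|_\CB+K\sup_{\CC_1}(\fP_1\phi)^\sharp ,
\]
with $K$ independent of $\ka$. Combining this with \eqref{local} and renaming $\ka$ completes the proof. \qed

\end{document}
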